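\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\mS}{\mathfrak S}
\newcommand{\He}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
\newcommand{\ii}{\mathtt i}
\newcommand{\ep}{\epsilon_n}
\newcommand{\G}{G_\infty}
\newcommand{\Zc}{Z_n^\circ}
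\newcommand{\ab}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Asymptotic expansion to arbitrary order of the weighted power variation
with second order differences of a fractional SDE with any Hurst index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a scalar stochastic differential equation driven by a fractional Brownian motion with $H>1/2$, Yamagishi \cite{Yam24} expanded the law of the weighted power variation of second order differences with an error $o(n^{-1/2})$. Under the same assumptions on the coefficients, we prove an expansion to arbitrary order for every $H\in(0,1)$. An explicit random bias is subtracted when $H<1/4$. We also evaluate the expansion in closed form up to an error $O(n^{-2H}\vee n^{-3/2})$, with a factor $\sqrt{\log n}$ at $H=3/4$. For $H>1/2$ this gives two new terms, of orders $n^{1/2-2H}$ and $n^{-1}$, and the sharp remainder in Yamagishi's formula. The proof rests on a general expansion theorem of arbitrary order for Skorohod integrals with a mixed normal limit.
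\end{abstract}

\noindent{\bf Keywords:} fractional Brownian motion, weighted power variation, mixed normal limit, high order asymptotic expansion, random symbol, Malliavin calculus, diagram formula

\tableofcontents

\section{Introduction}
Let $B$ be a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$, and let $X$ solve
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x_0\in\R,\quad t\in[0,1].
\end{equation}
We use the pathwise solution of Doss \cite{Dos77} and Sussmann \cite{Sus78}. It is the Young solution for $H>1/2$ and the Stratonovich solution for $H=1/2$. Put $t_j=j/n$. For an integer $k\ge1$ and a weight function $f$, the variation to be studied and its limit are
\[
S_n=n^{2kH-1}\sum_{j=1}^{n-1}f(X_{t_j})\,(X_{t_{j+1}}-2X_{t_j}+X_{t_{j-1}})^{2k},
\qquad S_\infty=\sm\int_0^1a_t\,dt,
\]
where $a=f\sigma^{2k}$, $a_t=a(X_t)$, $c_0=4-2^{2H}$ and $\sm=(2k-1)!!\,c_0^k$.

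For $H>1/2$, Le\'on and Lude\~na \cite{LL07} proved that the error $Z_n=\sqrt n(S_n-S_\infty)$ is asymptotically mixed normal. For variations of first order differences, it is known that a bias of order $n^{1/2-2H}$ enters the limit at $H=1/4$ and dominates below this value. See \cite{NR09,NNT10} for fBm, and Liu and Wang \cite{LW23} for processes controlled by fBm.

Asymptotic expansion around a mixed normal law was developed by Yoshida \cite{Yos13} for martingales and by Nualart and Yoshida \cite{NY19} for Skorohod integrals. Applications to variations include \cite{PY16,Yos21,YY22}. The closest work to ours is Yamagishi \cite[Theorem 1.2]{Yam24}, where the law of $Z_n$ is expanded for $H>1/2$ with an error $o(n^{-1/2})$. These results identify the first correction to the limit. When the limit is normal, expansions of arbitrary order are available, by Tudor and Yoshida \cite{TY23} for Wiener functionals, by Mansanarez, Poly and Swan \cite{MPS25} on a fixed chaos, and by Mansanarez \cite{Man26} on finite sums of chaoses. They do not apply to $Z_n$, whose asymptotic variance is random.

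This paper gives an expansion of arbitrary order in the mixed normal case and applies it to $Z_n$ for all $H$. We separate the validity of the expansion from the evaluation of its terms. Validity turns out to need only crude order estimates. Once it is known, the terms can be read off from weighted moments of $Z_n$.

\subsection{Main results and high-level plan}
Let $(\xi_j)_{j\in\Z}$ be a centered stationary Gaussian sequence with covariance
\[
\widehat\rho(l)=\tfrac12\bigl(-|l+2|^{2H}+4|l+1|^{2H}-6|l|^{2H}+4|l-1|^{2H}-|l-2|^{2H}\bigr).
\]
Write $\kappa_r(j_1,\dots,j_r)$ for the joint cumulant of $\xi_{j_1}^{2k},\dots,\xi_{j_r}^{2k}$, and set
\[
C_r=\sum_{j_2,\dots,j_r\in\Z}\kappa_r(0,j_2,\dots,j_r),\qquad
C_2'=\sum_{l\in\Z}(1+|l|)\kappa_2(0,l),\qquad
\G=C_2\int_0^1a_t^2\,dt .
\]
The series converge absolutely (Section \ref{sec:limits}), and $C_2>0$. Our hypotheses are those of \cite{Yam24} without the restriction on $H$. They are in force for all statements about $X$.

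\begin{ass}\label{ass}
(i) $\sigma,b,f\in C_b^\infty(\R)$. (ii) $\G^{-1}\in L^p$ for every $p>1$.
\end{ass}

To describe the bias, let $\cV_i=\sigma(y_i)\partial_{y_i}$ act on functions of $(y_{-1},y_0,y_1)$, and put
\[
\cM=-\tfrac12\bigl(\cV_{-1}\cV_0+\cV_0\cV_1+2^{2H}\cV_{-1}\cV_1\bigr),\qquad
\mathsf F(y_{-1},y_0,y_1)=f(y_0)(y_1-2y_0+y_{-1})^{2k}.
\]
With $R=\lceil1/(4H)\rceil$, define
\begin{equation}\label{bias}
\beta_i(x)=\frac{(\cM^{k+i}\mathsf F)(x,x,x)}{(k+i)!},\qquad
\mu_n=\sum_{i=1}^Rn^{\frac12-2iH}\int_0^1\beta_i(X_t)\,dt,\qquad \Zc=Z_n-\mu_n .
\end{equation}
Then $\beta_i\in C_b^\infty(\R)$ and $\beta_0=\sm a$. We treat the variable $T_n=W_n+\Zc$ in two cases at once:
\begin{itemize}
\item[(A)] $H\in[1/4,1)$, $W_n=\mu_n$ and $T_n=Z_n$;
\item[(B)] $H\in(0,1)$, $W_n=0$ and $T_n=Z_n-\mu_n$.
\end{itemize}

Let $\phi(z;\mu,v)$ be the $N(\mu,v)$ density. A random symbol is a polynomial $\varsigma(\zeta)=\sum_l\varsigma_l\zeta^l$ with random coefficients, and $\varsigma(\partial_z)^*=\sum_l\varsigma_l(-\partial_z)^l$. The Hermite polynomials are given by $\sum_l\He_l(x;v)\zeta^l/l!=e^{\zeta x-v\zeta^2/2}$. The class $\mathcal E(M,\gamma)$ consists of the measurable $g$ with $|g(z)|\le M(1+|z|)^\gamma$. For a random variable $T$ and a function $p$, we write
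\[
d_{M,\gamma}(T,p)=\sup_{g\in\mathcal E(M,\gamma)}\Bigl|E[g(T)]-\int_\R g(z)p(z)\,dz\Bigr| .
\]

\begin{theorem}\label{thm:all}
In cases (A) and (B) there is $c=c(H,k)>0$ such that, for every integer $L\ge1$ and all $M,\gamma>0$,
\[
d_{M,\gamma}(T_n,p_{n,L})=O(n^{-cL}),
\]
where
\begin{equation}\label{pnL}
p_{n,L}(z)=E\bigl[\mS_{n,L}(\partial_z)^*\phi(z;W_n,\G)\bigr],\qquad
\mS_{n,L}(\zeta)=\sum_{l=0}^{L-1}\frac{\He_l(\Zc;\G)}{l!}\,\zeta^l .
\end{equation}
\end{theorem}

Thus finitely many conditional moments of $\Zc$ given $(W_n,\G)$, together with the law of this pair, determine the law of $T_n$ up to any prescribed power of $n$. The coefficients in \eqref{pnL} depend on $n$, as the moments and cumulants do in the formulas for a normal limit. The next theorem evaluates them up to the order
\[
\tau_n=\begin{cases}n^{-2H}&(H<3/4),\\ n^{-3/2}\sqrt{\log n}&(H=3/4),\\ n^{-3/2}&(H>3/4).\end{cases}
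\]
Define the random symbols
\begin{align*}
\mS_1(\zeta)&=-\frac{\sm}2(a_0+a_1)\,\zeta+\frac{C_3}6\int_0^1a_t^3\,dt\;\zeta^3,\\
\mS_2(\zeta)&=\frac12\mS_1(\zeta)^2-\frac{C_2'}4(a_0^2+a_1^2)\,\zeta^2+\frac{C_4}{24}\int_0^1a_t^4\,dt\;\zeta^4 .
\end{align*}

\begin{theorem}\label{thm:explicit}
In cases (A) and (B), $d_{M,\gamma}(T_n,p_n)=O(\tau_n)$ for all $M,\gamma>0$, where
\[
p_n(z)=E\bigl[(1+n^{-1/2}\mS_1+n^{-1}\mS_2)(\partial_z)^*\phi(z;W_n,\G)\bigr].
\]
\end{theorem}

In particular, the accuracy $o(n^{-1/2})$ is reached for $Z_n$ whenever $H>1/4$. In the range of \cite{Yam24} the formula simplifies.

\begin{corollary}\label{cor}
Let $H\ge1/2$ and $\mS_*(\zeta)=\zeta\int_0^1\beta_1(X_t)dt$. Then $d_{M,\gamma}(Z_n,\tilde p_n)=O(\tau_n)$ for
\[
\tilde p_n(z)=E\bigl[(1+n^{-1/2}\mS_1+n^{\frac12-2H}\mS_*+n^{-1}\mS_2)(\partial_z)^*\phi(z;0,\G)\bigr].
\]
\end{corollary}

\begin{remark}
Let $H>1/2$. The first two terms of $\tilde p_n$ give the density of \cite{Yam24}, since both are accurate to $o(n^{-1/2})$. The remainder there is therefore $O(n^{1/2-2H}\vee n^{-1})$.

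This rate is attained for every such $H$. Take $k=1$ and $X=B$, so that $\beta_1=f''$. For $f=2+\cos$, the test function $g(z)=z$ gives a nonzero term of order $n^{1/2-2H}$. For $f\equiv1$ we have $\mS_*=0$, and $\mS_2$ is nonrandom with leading coefficient $C_3^2/72$. Here $C_3=8\sum_{i,j}\widehat\rho(i)\widehat\rho(j)\widehat\rho(i-j)$ is a positive multiple of the integral of the cubed spectral density, so the term of order $n^{-1}$ does not vanish.

We do not claim that the constant $c$, or the logarithm in $\tau_n$, is optimal.
\end{remark}

The proof runs as follows. Section \ref{sec:general} establishes the general theorem, and the rest of Section \ref{sec:prelim} prepares the order estimates. In Section \ref{sec:stoch} we write $\Zc$ as a perturbed Skorohod integral. Section \ref{sec:decomp} identifies its asymptotic variance and decomposes its moments by diagrams. The explicit symbols are found in Section \ref{sec:symbols}, and the main results are deduced in Section \ref{sec:proofs}. Proofs of the technical lemmas are postponed to Section \ref{sec:tech}.

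\subsection{Notations}
\begin{itemize}
\item $[m]=\{1,\dots,m\}$ and $\ab x=1+|x|$. Sums over sampling indices run over $[n-1]$ unless stated otherwise.
\item $\|\cdot\|_p$ is the $L^p(P)$ norm and $\|\cdot\|_{m,p}$ is the Malliavin--Sobolev norm.
\item For random variables, $F_n=O(r_n)$ means $\|F_n\|_p\le C(p)r_n$ for every $p<\infty$, uniformly in all auxiliary indices.
\item $\cV=\sigma\,d/dx$ and $\ep=n^{-H}\vee n^{H-1}$. We often use
\begin{equation}\label{tau}
n^{-2H}+n^{-1-H}+n^{-3/2}+n^{-\frac12-H}\ep\le C\tau_n .
\end{equation}
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Asymptotic expansion of Skorohod integrals to arbitrary order}\label{sec:general}
In this subsection, $D$ and $\delta$ are the derivative and the divergence for any isonormal Gaussian process over a Hilbert space $\cH$; see \cite{Nua06}. We write $D_uF=\ab{DF,u}_\cH$. Let $u_n\in\DD^\infty(\cH)$ and $N_n,W_n,\G\in\DD^\infty$ be arbitrary, with $\G>0$. Put
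\[
M_n=\delta(u_n),\qquad \Zc=M_n+N_n,\qquad T_n=W_n+\Zc .
\]
We call $N_n$, $D_{u_n}M_n-\G$, $D_{u_n}\G$ and $D_{u_n}W_n$ the \emph{defects}. Consider the following condition, in which $\kappa$ and $K$ are positive constants.
\begin{itemize}
\item[{\bf[E]}]
\begin{itemize}
\item[(i)] $M_n$, $W_n$ and $\G^{-1}$ are $O(1)$.
\item[(ii)] Every defect $F_n$ is $O(n^{-\kappa})$.
\item[(iii)] Every defect satisfies $D_{u_n}^mF_n=O(n^{K-\kappa m})$ for each $m\ge0$.
\end{itemize}
\end{itemize}
Here $\kappa$ may be small and $K$ large, so no sharp estimate is required.

\begin{theorem}\label{thm:general}
Under {\bf[E]} there is $c=c(\kappa,K)>0$ such that $d_{M,\gamma}(T_n,p_{n,L})=O(n^{-cL})$ for all $L,M,\gamma$, with $p_{n,L}$ given by \eqref{pnL}.
\end{theorem}

The interpolation used below is that of \cite{NY19}, which adapts \cite{NNP16} to the frequency domain. The use of a truncation also follows \cite{NY19}. For nonrandom $W_n$ and $\G$, \eqref{pnL} is the classical Gram--Charlier sum, the form used in \cite{MPS25,Man26}. Hermite polynomials of $\delta(u)$ and iterates of $D_u$ appear in the density formulas of \cite{HLN14}.

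\begin{proof}
We drop the index $n$ and write $Z=\Zc$, $G=\G$.

\emph{Step 1: derivatives of the defects.} We use an inequality of Landau--Kolmogorov type. For $F\in\DD^\infty$ and even $p$, duality gives
\[
E[(D_uF)^p]=E\bigl[F\{\delta(u)(D_uF)^{p-1}-(p-1)(D_uF)^{p-2}D_u^2F\}\bigr].
\]
By H\"older's inequality,
\[
\|D_uF\|_p^2\le\|F\delta(u)\|_p\|D_uF\|_p+(p-1)\|F\|_p\|D_u^2F\|_p .
\]
For a defect $F$, let $x_m=\inf\{x:D_u^mF=O(n^x)\}$. The inequality implies $2x_{m+1}\le x_m+\max(x_{m+1},x_{m+2})$. Also $x_0\le-\kappa$ by (ii), and $x_m\to-\infty$ by (iii).

Suppose that $x^*=\sup_mx_m>-\kappa$. Then the supremum is attained at a first index $m+1\ge1$, and $2x^*\le x_m+x^*<2x^*$, a contradiction. Hence $x_m\le\min(-\kappa,K-\kappa m)$. So there is $c'=c'(\kappa,K)>0$ such that, with $\varepsilon=n^{-c'}$,
\begin{equation}\label{grade}
D_u^mF=O(\varepsilon^{m+3})\quad\text{for every defect $F$ and every $m\ge0$}.
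\end{equation}

\emph{Step 2: the characteristic function.} For $\zeta=\ii\lambda\in\ii\R$ and $\theta\in[0,1]$, set
\[
\se_\theta=\exp\bigl(\zeta W+\theta\zeta Z+\tfrac12(1-\theta^2)\zeta^2G\bigr),\qquad Y=Z-\theta\zeta G,\qquad \He_l=\He_l(Y;G),
\]
with $\He_l=0$ for $l<0$. Then $|\se_\theta|\le1$, and the generating function gives $\partial_\theta^l\se_\theta=\zeta^l\He_l\se_\theta$. By duality,
\begin{gather*}
E[\se_\theta YF]=E[\se_\theta(D_uF+\varrho F)],\\
\varrho=N+\zeta D_uW+\theta\zeta(D_uZ-G)+\tfrac12(1-\theta^2)\zeta^2D_uG .
\end{gather*}
Take $F=\He_{l-1}\Pi$ with $\Pi\in\DD^\infty$. We have $\He_l=Y\He_{l-1}-(l-1)G\He_{l-2}$, and the partial derivatives of $\He_l(x;v)$ are $l\He_{l-1}$ and $-\binom l2\He_{l-2}$. For $l\ge1$ we obtain
\begin{equation}\label{rec}
E[\se_\theta\He_l\Pi]=E\Bigl[\se_\theta\Bigl\{\He_{l-1}(D_u\Pi+\varrho\Pi)+(l-1)\He_{l-2}(D_uY-G)\Pi-\tbinom{l-1}2\He_{l-3}(D_uG)\Pi\Bigr\}\Bigr].
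\end{equation}

Give the grade $m+3$ to $D_u^m$ of a defect. Let $\Pi$ be a product of such factors, possibly empty, of total grade $d$. Then $D_u\Pi$ is a sum of products of grade $d+1$. The variables $\varrho$, $D_uY-G$ and $D_uG$ are linear combinations of factors of grade at least $3$, with coefficients bounded by $C\ab\lambda^2$. Each term on the right of \eqref{rec} therefore raises the grade by at least as much as it lowers $l$. Induction on $l$, starting from \eqref{grade}, yields
\[
|E[\se_\theta\He_l\Pi]|\le C\ab\lambda^{2l}\varepsilon^{l+d}.
\]
The Fourier transform $\widehat p_{n,L}(\lambda)$ equals $\sum_{l<L}\partial_\theta^lE[\se_\theta]|_{\theta=0}/l!$. Taylor's formula and the case $\Pi=1$ now give
\begin{equation}\label{cf}
|E[e^{\ii\lambda T}]-\widehat p_{n,L}(\lambda)|\le C\ab\lambda^{3L}\varepsilon^L .
\end{equation}

\emph{Step 3: inversion.} Let $\Gamma=D_uT$ and $\chi=\chi_0(\Gamma/G-1)$. Here $\chi_0:\R\to[0,1]$ is smooth, equals $1$ near $0$, and is supported in $(-\frac12,\frac12)$. By \eqref{grade} and Markov's inequality, $1-\chi=O(n^{-m})$ for every $m$.

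Put $\Theta F=\delta(u)F/\Gamma-D_u(F/\Gamma)$. Repeated duality gives $(\ii\lambda)^mE[\chi e^{\ii\lambda T}]=E[e^{\ii\lambda T}\Theta^m\chi]$. Moreover $\Theta^m\chi=O(1)$, because it vanishes unless $\Gamma\ge G/2$, and all iterates of $D_u$ on $\delta(u)$, $\Gamma$ and $G$ are $O(1)$. Thus the measure $E[\chi\,1_{\{T\in\cdot\}}]$ has a density $p^\chi$ whose Fourier transform decays faster than any power, uniformly in $n$. The same decay holds for $\widehat p_{n,L}$, since $G^{-1}=O(1)$.

Let $\Delta=p^\chi-p_{n,L}$. By \eqref{cf} and this decay, $|\widehat\Delta|$ is bounded both by $C\ab\lambda^{3L}\varepsilon^L$ and by $C\ab\lambda^{-3L-4}$. The geometric mean of these bounds gives $\sup|\Delta|\le C\varepsilon^{L/2}$. All moments of $|\Delta|$ are bounded in $n$, so
\[
\int\ab z^\gamma|\Delta|\,dz\le\Bigl(\int\ab z^{-2}|\Delta|\,dz\Bigr)^{1/2}\Bigl(\int\ab z^{2\gamma+2}|\Delta|\,dz\Bigr)^{1/2}\le C\varepsilon^{L/4}.
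\]
Finally, $E[(1-\chi)\ab T^\gamma]$ is smaller than any power of $n$. The theorem follows with $c=c'/4$.
\end{proof}

\subsection{Fractional Brownian motion}
From now on $\cH$ is the Hilbert space of the fBm, with $B(1_{[0,t]})=B_t$. The multiple integrals are denoted by $I_q$, and $\bar h(t)=E[B(h)B_t]$ is the Cameron--Martin path of $h\in\cH$.

Let $\eta_j(v)=n^H(B_{t_j+v/n}-B_{t_j})$ for $|v|\le1$. For $v\in[0,1]$, define $e_j^\pm(v)\in\cH$ by
\[
B(e_j^\pm(v))=\eta_j(v)\pm\eta_j(-v).
\]
We call the sequence $(e_j^+(v))_j$ an \emph{even leg} and $(e_j^-(v))_j$ an \emph{odd leg}. We write $e_j=e_j^+(1)$ and realize $\xi_j$ as $B(e_j)$ for $j\in[n-1]$.

For a leg $h_j=e_j^\pm(v)$, the covariance of $B$ gives
\begin{equation}\label{psi}
\bar h_j(t)=n^{-H}\{\psi(j)-\psi(j-nt)\},\qquad
2\psi(x)=\begin{cases}|x+v|^{2H}+|x-v|^{2H}-2|x|^{2H}&\text{(even)},\\ |x+v|^{2H}-|x-v|^{2H}&\text{(odd)}.\end{cases}
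\end{equation}

\begin{lemma}\label{lem:legs}
The following statements hold uniformly over legs $h,h'$ and $t\in[0,1]$.
\begin{itemize}
\item[(i)] If $h$ is even, then $|\bar h_j(t)|\le Cn^{-H}$ and $\sum_j(|\bar h_j(t)|+n^{-H}|\psi(j)|)\le C\ep$. If $h$ is odd, the corresponding bounds are $C\ep$ and $Cn^H$.
\item[(ii)] $\ab{h_i,h_j'}$ depends only on $l=i-j$. It is an odd function of $l$ if exactly one of the legs is odd, and an even function otherwise. It is bounded by $C\ab l^{2H-4+\nu}$, where $\nu$ is the number of odd legs among $h,h'$. It is absolutely summable in $l$ unless $\nu=2$ and $H>1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
The mean value theorem gives $|\psi(x)|\le C\ab x^{2H-2}$ for an even leg and $|\psi(x)|\le C\ab x^{2H-1}$ for an odd one. For $H=1/2$ the even $\psi$ has compact support. This proves (i).

Up to a constant, the covariance in (ii) is obtained by applying two central differences to $|x|^{2H}$ at $x=l$. An even leg contributes a second difference and an odd leg a first difference. This gives the parity and the decay. For $H=1/2$ the covariance vanishes when $|l|\ge2$.
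\end{proof}

\subsection{Order estimates of weighted sums}
A family $(A_\iota)$ in $\DD^\infty$ is \emph{tame} if, for every $m\ge0$, there are nonrandom probability measures $\nu_{\iota,m}$ on $[0,1]^m$ such that
\begin{equation}\label{tame}
\|D_{h_1}\cdots D_{h_m}A_\iota\|_p\le C(m,p)\int\prod_{i=1}^m|\bar h_i(s_i)|\,\nu_{\iota,m}(ds)
\end{equation}
for all $\iota$, $p<\infty$ and $h_i\in\cH$. For $m=0$ this means $A_\iota=O(1)$. The index $\iota$ may include $n$.

Tameness is preserved by sums, products and averages. By the chain rule, it is also preserved by a smooth function whose derivatives of all orders, evaluated on the family, are $O(1)$. If $A$ is tame and $\|\bar h\|_\infty\le w$, then $D_hA/w$ is tame.

For an orthonormal basis $(h_i)$ of $\cH$ we have $\sum_i\bar h_i(t)^2=t^{2H}\le1$. Square \eqref{tame}, apply Jensen's inequality and sum over the basis. For $p\ge2$ this gives
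\begin{equation}\label{sob}
\|A_\iota\|_{m,p}\le C,\qquad \|D_hA_\iota\|_{m,p}^2\le C\int\bar h(t)^2\,\nu'_{\iota,m}(dt)
\end{equation}
with some probability measures $\nu'_{\iota,m}$.

\begin{lemma}\label{lem:X}
Let $g\in C_b^\infty(\R)$.
\begin{itemize}
\item[(i)] The variables $X_t$ and $g(X_t)$, $t\in[0,1]$, and their averages over time intervals, form a tame family.
\item[(ii)] $\|g(X_t)-g(X_s)\|_{1,p}\le C(p)|t-s|^H$.
\item[(iii)] $\displaystyle D_{h_1}\cdots D_{h_q}g(X_t)=\cV^qg(X_t)\prod_i\bar h_i(t)+O\Bigl(\sum_i\|\bar h_i\|_{L^1[0,1]}\prod_{i'\ne i}\|\bar h_{i'}\|_\infty\Bigr)$.
\end{itemize}
\end{lemma}
The proof is in Section \ref{sec:sde}.

For $h\in\cH$, let $\delta_hF=\delta(Fh)=FB(h)-D_hF$. These operators commute with each other, $D_h\delta_{h'}=\delta_{h'}D_h+\ab{h,h'}$, and $I_q(h_1\otimes\dots\otimes h_q)=\delta_{h_1}\cdots\delta_{h_q}1$. Iterating the identity $A\delta_hF=\delta_h(AF)+FD_hA$ gives
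\begin{equation}\label{normal}
A\,I_q(h_1\otimes\dots\otimes h_q)=\sum_{I\subset[q]}\Bigl(\prod_{i\notin I}\delta_{h_i}\Bigr)\Bigl(\prod_{i\in I}D_{h_i}\Bigr)A .
\end{equation}
We say that the legs in $I$ are \emph{contracted}. This passage to multiple Skorohod integrals was applied to weighted variations in \cite{NN10}.

Take legs $h_1,\dots,h_q$, of which $q_+$ are even and $q_-$ are odd, with $q\ge1$. A \emph{sum of type $(r,s)$} is a functional
\begin{equation}\label{vs}
V_n=n^{-\frac12}\,n^{-rH}\ep^s\sum_j\delta_{h_{1,j}}\cdots\delta_{h_{q,j}}A_{n,j},\qquad q_+\equiv r,\quad q_-\equiv s\pmod2,
\end{equation}
with integers $r,s\ge0$ and a tame weight $(A_{n,j})$. A \emph{combination} of terms will mean a finite sum of integrals of such terms over the parameters $v$ of their legs, against finite signed measures independent of $n$ and $j$. All our bounds are uniform in these parameters, so they pass to combinations.

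\begin{lemma}\label{lem:order}
A sum of type $(r,s)$ with an even leg is $O(n^{-rH})$. Every sum of type $(r,s)$ with $r\ge2$ is $O(\tau_n)$.
\end{lemma}
\begin{proof}
Meyer's inequality \cite[Section 1.5]{Nua06} states that $\|\delta^q(w)\|_p\le C\|w\|_{q,p}$ for $w\in\DD^\infty(\cH^{\otimes q})$. Combined with the Schur test, it gives, for any $A_j\in\DD^\infty$ and $p\ge2$,
\begin{equation}\label{meyer}
\Bigl\|\sum_j\delta_{h_{1,j}}\cdots\delta_{h_{q,j}}A_j\Bigr\|_p^2\le C\Lambda_n\sum_j\|A_j\|_{q,p}^2,\qquad
\Lambda_n=\max_{j'}\sum_j\prod_i|\ab{h_{i,j},h_{i,j'}}| .
\end{equation}
Hence $V_n=O(n^{-rH}\ep^s\Lambda_n^{1/2})$. If there is an even leg, or if $H\le1/2$, then $\Lambda_n\le C$.

Suppose now that $H>1/2$, $r\ge2$ and all legs are odd. If $q\ge2$, then $\Lambda_n\le C\sum_{l=1}^nl^{4H-4}\le C(n^{2H}\tau_n)^2$. If $q=1$, then $s\ge1$ and $\Lambda_n\le Cn^{2H-1}$, so $V_n=O(n^{-2H}n^{H-1}n^{H-1/2})=O(n^{-3/2})$.
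\end{proof}

\section{Asymptotic expansion}
\subsection{Stochastic expansion of $Z_n$}\label{sec:stoch}
We return to the variables of the introduction. Define the constants $\mathsf c_\ell$ and the polynomials $\sP,\sQ$ by
\[
\sP(x)=x^{2k}-\sm=\sum_{\ell=1}^k\mathsf c_\ell\He_{2\ell}(x;c_0),\qquad
\sQ(x)=\sum_{\ell=1}^k\mathsf c_\ell\He_{2\ell-1}(x;c_0).
\]
Note that $\He_q(\xi_j;c_0)=I_q(e_j^{\otimes q})$ and $\kappa_2(0,l)=\sum_\ell(2\ell)!\,\mathsf c_\ell^2\,\widehat\rho(l)^{2\ell}$. The principal part of $\Zc$ will be
\[
M_n=\delta(u_n),\qquad u_n=n^{-1/2}\sum_jU_je_j,\qquad U_j=\sum_{\ell=1}^k\mathsf c_\ell\,\delta_{e_j}^{2\ell-1}a_{t_j}.
\]
It is a combination of sums of type $(0,0)$, each with at least two legs, all even.

Split the time integrals in $S_\infty$ and $\mu_n$ at the points $(j\pm\frac12)/n$. This gives
\begin{equation}\label{split}
\Zc=n^{-1/2}\sum_j\Phi_j+N_n^\partial+O(n^{-\frac12-2H}),\qquad
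N_n^\partial=-\sm\sqrt n\Bigl(\int_0^{\frac1{2n}}+\int_{1-\frac1{2n}}^1\Bigr)a_t\,dt,
\end{equation}
where
\[
\Phi_j=n^{2kH}\mathsf F(X_{t_{j-1}},X_{t_j},X_{t_{j+1}})-\sum_{i=0}^Rn^{-2iH}\int_{-1/2}^{1/2}\beta_i(X_{t_j+v/n})\,dv .
\]
The family $\sqrt nN_n^\partial$ is tame.

\begin{lemma}\label{lem:taylor}
Up to $O(n^{-2})$, $\Phi_j$ is a combination of terms
\begin{equation}\label{term}
n^{-rH+s(H-1)}\,g(X_{t_j})\,I_q(h_{1,j}\otimes\dots\otimes h_{q,j}),
\end{equation}
where $g\in C_b^\infty(\R)$, $q,r,s\ge0$, and the $h_i$ are legs with $q_+\equiv r$ and $q_-\equiv s$ modulo $2$. Moreover:
\begin{itemize}
\item[(i)] The terms with $r=0$ are $\mathsf c_\ell a_{t_j}I_{2\ell}(e_j^{\otimes2\ell})$, $\ell\in[k]$. The terms with $r=1$ satisfy $q_-+s\le2$.
\item[(ii)] Let $\Phi_j^\flat$ be the same combination with $g(X_{t_j})I_q(\cdots)$ replaced by $D_{h_{1,j}}\cdots D_{h_{q,j}}g(X_{t_j})$. Then $n^{-1/2}\sum_j\Phi_j^\flat=O(\tau_n)$.
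\end{itemize}
\end{lemma}
This is proved in Section \ref{sec:taylor}. The functions $\beta_i$ are chosen so that (ii) holds.

\begin{proposition}\label{prop:stoch}
We have $\Zc=M_n+N_n'+N_n^\partial+O(\tau_n)$, where $N_n'$ is a combination of sums of types $(1,s)$ with $q_-+s\le2$. Furthermore, $M_n=O(1)$ and $N_n:=\Zc-M_n=O(n^{-H}+n^{-1/2})$.
\end{proposition}
\begin{proof}
Apply \eqref{normal} to each term \eqref{term} and insert the result in \eqref{split}. The fully contracted terms are $O(\tau_n)$ by Lemma \ref{lem:taylor}(ii).

The other terms are sums of the form \eqref{vs}. Indeed, $n^{H-1}\le\ep$, and by Lemma \ref{lem:legs}(i) the contraction of an even leg raises $r$ by one, while that of an odd leg raises $s$ by one. Both operations preserve the parity conditions and the number $q_-+s$. The resulting sums with $r=0$ form $M_n$, and those with $r=1$ form $N_n'$. The latter have $q_+$ odd, so they have an even leg. All the estimates now follow from Lemma \ref{lem:order}.
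\end{proof}

\subsection{Decomposition of functionals}\label{sec:decomp}
\subsubsection{The functional $D_{u_n}M_n$}
\begin{lemma}\label{lem:var}
$D_{u_n}M_n-\G=O(n^{-\kappa})$ with $\kappa=\min(H/2,\,1-H,\,1/4)$.
\end{lemma}
\begin{proof}
By the commutation relation,
\[
D_{u_n}M_n=\frac1n\sum_{i,j}U_j\sum_\ell\mathsf c_\ell\bigl\{2\ell\,\widehat\rho(i-j)\,\delta_{e_i}^{2\ell-1}a_{t_i}+\delta_{e_i}^{2\ell}D_{e_j}a_{t_i}\bigr\}.
\]
For the second part, use \eqref{meyer} in $i$ and the Cauchy--Schwarz inequality in $j$. Its $L^p$ norm is then at most
\[
C\Bigl(n^{-1}\sum_{i,j}\|D_{e_j}a_{t_i}\|_{2k,2p}^2\Bigr)^{1/2}\le C\ep,
\]
by \eqref{sob} and Lemma \ref{lem:legs}(i).

In the first part, \eqref{normal} gives $\delta_{e_i}^qa_{t_i}=a_{t_i}\He_q(\xi_i;c_0)+O(n^{-H})$. Since $\sum_l|l||\widehat\rho(l)|<\infty$, Lemma \ref{lem:X}(ii) allows us to replace $a_{t_i}$ by $a_{t_j}$. The first part thus equals
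\[
\frac1n\sum_ja_{t_j}^2\Upsilon_j+O(n^{-H}),\qquad \Upsilon_j=\sQ(\xi_j)\sum_i\widehat\rho(i-j)\sP'(\xi_i).
\]
As $\delta_{e_j}\sQ(\xi_j)=\sP(\xi_j)$, duality shows that $E[\Upsilon_j]=\sum_i\kappa_2(i,j)$. Hence $\sum_j|E[\Upsilon_j]-C_2|\le C$.

For $I\subset[n-1]$, the polynomial $\Upsilon_I=\sum_{j\in I}\Upsilon_j$ satisfies $\|\partial_{\xi_i}\Upsilon_I\|_2\le C$ and $\sum_i\|\partial_{\xi_i}\Upsilon_I\|_2\le C|I|$. Therefore $E\|D\Upsilon_I\|_\cH^2\le C|I|$. The Poincar\'e inequality and hypercontractivity give $\Upsilon_I-E[\Upsilon_I]=O(|I|^{1/2})$.

Divide $[n-1]$ into $O(\sqrt n)$ intervals of length at most $\sqrt n$, and freeze $a_{t_j}^2$ on each of them at a cost $O(n^{-H/2})$. We get $n^{-1}\sum_ja_{t_j}^2\Upsilon_j=\G+O(n^{-H/2}+n^{-1/4})$.
\end{proof}

\subsubsection{The weighted moments}
For $r\ge2$, define the random cumulants
\[
K_{r,n}=n^{-r/2}\sum_{j_1,\dots,j_r}\kappa_r(j_1,\dots,j_r)\,a_{t_{j_1}}\cdots a_{t_{j_r}} .
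\]
We write $[\zeta^m]$ for the coefficient of $\zeta^m$ in a formal power series.

\begin{proposition}\label{prop:mom}
For every $m\ge0$, uniformly over $\Psi$ in any tame family,
\[
\frac1{m!}E[\Psi(M_n+N_n')^m]=E\Bigl[\Psi\,[\zeta^m]\exp\Bigl(\sum_{r\ge2}K_{r,n}\frac{\zeta^r}{r!}\Bigr)\Bigr]+O(\tau_n).
\]
\end{proposition}

Counting powers of $n$ along spanning trees is the idea behind the exponents of \cite{YY22,Yam24}. Here we apply it to expectations, which lets us use cancellations due to parity.

\begin{proof}
\emph{Step 1: diagrams.} Expand the power into products $V^1\cdots V^m$ of sums \eqref{vs}. Call $\alpha\in[m]$ a \emph{main} vertex if $V^\alpha$ comes from $M_n$, and a \emph{secondary} vertex otherwise. Let $j_\alpha$ be its summation index. Add a vertex $0$ with weight $\Psi$ and no legs.

In $E[\Psi V^1\cdots V^m]$, remove the operators $\delta_h$ one at a time by duality. The resulting $D_h$ falls on another factor. There it either cancels some $\delta_{h'}$ and produces $\ab{h,h'}$, or reaches the weight. The expectation is therefore a finite sum over diagrams, in which every leg is either \emph{paired} with a leg of another vertex or is an \emph{arrow} pointing to another vertex. The value of a diagram is
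\begin{equation}\label{value}
n^{-m/2}\prod_{\alpha=1}^mw_\alpha\sum_{j_1,\dots,j_m}\ \prod_{\text{pairs}}\ab{h,h'}\ E\Bigl[\prod_{\alpha=0}^m\Bigl(\prod_{h\to\alpha}D_h\Bigr)A^\alpha\Bigr].
\end{equation}
Here $A^0=\Psi$, and $A^\alpha$ is the weight of $V^\alpha$ at $j_\alpha$. Also $w_\alpha=1$ for a main vertex and $w_\alpha=n^{-H}\ep^s$ for a secondary one.

\emph{Step 2: a general bound.} Every $\alpha\in[m]$ has an even leg. Select one, choosing a paired even leg whenever there is one. Following the selected legs defines a map $[m]\to[m]\cup\{0\}$ without fixed points. Let $N$ be the number of its cycles, so that $N\le m/2$. On each cycle choose one vertex, called its \emph{base}, and cancel the selection there. The legs that remain selected form a forest rooted at $0$ and at the bases.

Bound the expectation in \eqref{value} by H\"older's inequality and \eqref{tame}. The measure attached to a vertex $\alpha$ depends on no summation index other than $j_\alpha$. Bound all unselected pairs and arrows by their suprema, and then sum over the indices from the leaves towards the roots.

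When a vertex is reached, its measure integrates a constant, so its index occurs only through its selected leg. By Lemma \ref{lem:legs}, the sum over this index contributes $C$ for a pair. For an arrow it contributes $C\ep$, uniformly in the integration variable of the target. A base contributes $n$. Thus \eqref{value} is bounded in absolute value by
\begin{equation}\label{bound}
C\,n^{N-m/2}\,n^{-HN_1}\,\ep^{N_2},
\end{equation}
where $N_1$ counts the secondary vertices and the unselected even arrows, and $N_2$ counts the selected arrows.

\emph{Step 3: diagrams that are small by counting.} Suppose that some $\alpha\in[m]$ has no paired even leg. Then $\alpha$ is secondary or has a second even arrow, so it contributes at least $1$ to $N_1$. If $\alpha$ lies on a cycle, take it as the base, which gives $N_1\ge2$. Otherwise $N_2\ge1$ and $N\le(m-1)/2$. In these two cases \eqref{bound} is $O(n^{-2H})$ and $O(n^{-1/2-H}\ep)$ respectively, hence $O(\tau_n)$.

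We may now assume that every vertex in $[m]$ has a paired even leg, so that no arrow is selected. We may also assume $N_1\le1$. If there is no secondary vertex, the total number of legs is even and there is at most one arrow, hence none. We call these diagrams \emph{principal}.

\emph{Step 4: one secondary vertex.} In the remaining case there is exactly one secondary vertex $\alpha$ and no even arrow. The total number of even legs is odd, and all of them are paired. So an odd number of the odd legs of $\alpha$ are paired. Since $q_-+s\le2$ and $q_-\equiv s$, exactly one is paired, and there are two possibilities:
\[
s=1\text{ and there is no arrow},\qquad\text{or}\qquad s=0\text{ and there is one odd arrow}.
\]
Every pair contains an even leg and is therefore summable. In both cases the value is $O(n^{N'-m/2}n^{-H}\ep)$, where $N'$ is the number of components of the graph of pairs on $[m]$. This is $O(\tau_n)$ unless every component has exactly two vertices.

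In that case let $\{\alpha,\alpha'\}$ be the component of $\alpha$. Its pairs consist of one odd--even pair and at least one even--even pair. By Lemma \ref{lem:legs}(ii), their product is an \emph{odd} function $\varkappa(j_{\alpha'}-j_\alpha)$ with $|\varkappa(l)|\le C\ab l^{4H-7}$. In particular $\sum_l|l||\varkappa(l)|<\infty$.

The weight of $\alpha'$ is a constant multiple of $a_{t_{j_{\alpha'}}}$, and it is differentiated at most once. Replace it by the same multiple of $a_{t_{j_\alpha}}$. By Lemma \ref{lem:X}(ii), and because legs are bounded in $\cH$, this changes the value by $O(w_\alpha n^{-H})=O(n^{-2H})$. After the replacement, $j_{\alpha'}$ occurs only in $\varkappa$. Since $\varkappa$ is odd,
\[
\sum_{j}\Bigl|\sum_{j'}\varkappa(j'-j)\Bigr|\le2\sum_l|l||\varkappa(l)|<\infty .
\]
This saves a factor $n$, so what remains is $O(n^{-1-H})$.

\emph{Step 5: principal diagrams.} By the Gaussian diagram formula, the principal diagrams add up to
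\[
n^{-m/2}\sum_{j_1,\dots,j_m}E\Bigl[\Psi\prod_\alpha a_{t_{j_\alpha}}\Bigr]\,E\Bigl[\prod_\alpha\sP(\xi_{j_\alpha})\Bigr].
\]
Writing the last moment in terms of cumulants gives the assertion.
\end{proof}

\subsection{The limit of random symbols}\label{sec:symbols}
Write $F_n\approx F_n'$ if $F_n-F_n'=O(\tau_n^{1/2})$ and $E[\Psi(F_n-F_n')]=O(\tau_n)$ uniformly over $\Psi$ in any tame family. Suppose that $F_n^i\approx A_n^i$ for finitely many $i$, with $A_n^i$ tame. Then the same relation holds between a polynomial of the $F_n^i$ and that polynomial of the $A_n^i$. Indeed, the terms linear in $F_n^i-A_n^i$ have tame coefficients, and the terms of higher degree are $O(\tau_n)$.

\begin{lemma}\label{lem:cum}
We have
\begin{gather*}
N_n^\partial\approx-\frac{\sm}{2\sqrt n}(a_0+a_1),\qquad K_{2,n}\approx\G-\frac{C_2'}{2n}(a_0^2+a_1^2),\\
K_{r,n}\approx n^{1-r/2}\,C_r\int_0^1a_t^r\,dt\qquad(r\ge3).
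\end{gather*}
\end{lemma}
The proof is in Section \ref{sec:limits}.

\begin{proposition}\label{prop:symbol}
For every $l\ge0$, uniformly over $\Psi$ in any tame family,
\[
\frac1{l!}E[\Psi\,\He_l(\Zc;\G)]=E\bigl[\Psi\,[\zeta^l](1+n^{-1/2}\mS_1+n^{-1}\mS_2)\bigr]+O(\tau_n).
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:stoch}, we may replace $\Zc$ by $M_n+N_n'+N_n^\partial$. Expand the Hermite polynomial and absorb the powers of $\G$ and $N_n^\partial$ into $\Psi$. By Proposition \ref{prop:mom}, the left side equals
\[
E\Bigl[\Psi\,[\zeta^l]\exp\Bigl(N_n^\partial\zeta+(K_{2,n}-\G)\frac{\zeta^2}2+\sum_{r\ge3}K_{r,n}\frac{\zeta^r}{r!}\Bigr)\Bigr]+O(\tau_n).
\]
Substitute the approximations of Lemma \ref{lem:cum} and discard the terms of order $n^{-3/2}$ or smaller.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:all}]
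We verify {\bf[E]}. In both cases (A) and (B), the sequence $W_n$ is tame. Part (i) follows from Proposition \ref{prop:stoch} and Assumption \ref{ass}.

Let $\mathcal S$ be the class of families $F$ in $\DD^\infty$ for which
\[
\sum_{j_1,\dots,j_m}\|D_{e_{j_1}}\cdots D_{e_{j_m}}F\|_p
\]
is bounded, for every $m\ge0$ and $p<\infty$. By Lemma \ref{lem:legs}, $\mathcal S$ contains the tame families and $(\xi_j)$. It is closed under sums, products, averages and $D_{e_j}$, hence under $\delta_{e_j}$. So it contains $(U_j)$. By the Leibniz rule,
\[
F\in\mathcal S\quad\Longrightarrow\quad \sqrt n\,D_{u_n}F=\sum_jU_jD_{e_j}F\in\mathcal S .
\]
Thus $D_{u_n}^mF=O(n^{-m/2})$ for $F\in\mathcal S$.

This applies to $\G$, $W_n$ and $n^{-1/2}M_n$. It also applies to $n^{-K}\Zc$ with $K=2kH+\frac12$, which is tame by Lemma \ref{lem:X}(i). We obtain (iii) with the $\kappa$ of Lemma \ref{lem:var}, and also $D_{u_n}\G=O(n^{-1/2})$ and $D_{u_n}W_n=O(n^{-1/2})$. The other two defects are $O(n^{-\kappa})$ by Proposition \ref{prop:stoch} and Lemma \ref{lem:var}. Hence (ii) holds, and Theorem \ref{thm:general} applies.
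\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Choose $L\ge7$ with $cL\ge3/2$. For $g\in\mathcal E(M,\gamma)$, put
\[
\Psi_l=\int g(z)(-\partial_z)^l\phi(z;W_n,\G)\,dz .
\]
This is a smooth function of $(W_n,\G)$. Its derivatives are bounded by polynomials in $|W_n|$, $\G$ and $\G^{-1}$, uniformly in $g$. So $\Psi_l$ is a tame family indexed by $(n,g)$. We have
\[
\int g\,p_{n,L}\,dz=\sum_{l<L}\frac1{l!}E[\Psi_l\,\He_l(\Zc;\G)].
\]
Since $\mS_1$ and $\mS_2$ have degree at most $6$, Proposition \ref{prop:symbol} shows that this equals $\int g\,p_n\,dz+O(\tau_n)$, uniformly in $g$. Theorem \ref{thm:all} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $H\ge1/2$ we have $R=1$, and both $\mu_n^2$ and $n^{-1/2}\mu_n$ are $O(n^{-2H})$. In case (A), expand each $\Psi_l$ to first order in $W_n=\mu_n$, using $\partial_\mu\phi=-\partial_z\phi$.
\end{proof}

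\section{Technical lemmas}\label{sec:tech}
\subsection{Estimates for the solution of the SDE}\label{sec:sde}
Let $\varphi$ be the flow of $\sigma$, that is, $\partial_y\varphi(y,x)=\sigma(\varphi(y,x))$ and $\varphi(0,x)=x$. Put $\tilde b=(b\circ\varphi)/\partial_x\varphi$. Since $\partial_x\varphi(y,x)=\exp\int_0^y\sigma'(\varphi(z,x))dz$, the functions $\tilde b$ and $1/\partial_x\varphi$ are bounded by $Ce^{C|y|}$. So is each derivative of positive order of $\varphi$ and $\tilde b$. The Doss--Sussmann solution is defined by the case $s=0$ of
\begin{equation}\label{ds}
X_t=\varphi(B_t-B_s,Y_t),\qquad Y_t=X_s+\int_s^t\tilde b(B_{t'}-B_s,Y_{t'})\,dt' .
\end{equation}
By the smooth dependence of ordinary differential equations on parameters, $X$ is a Fr\'echet smooth function of $x_0$ and of the path $B$ in the uniform norm. For $C^1$ paths it solves \eqref{sde} classically. Hence, by continuity, \eqref{ds} holds for all $s,t\in[0,1]$, in either order.

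\begin{proof}[Proof of Lemma \ref{lem:X}]
\emph{Step 1: integrability of the flow.} We use a scalar version of the greedy partition of Cass, Litterer and Lyons \cite{CLL13}. Let $\theta_0=0$, and let $\theta_i$ be the first time after $\theta_{i-1}$ at which $|B-B_{\theta_{i-1}}|=1$. Let $\mathcal N$ be the number of $i\ge1$ with $\theta_i\le1$.

Fix an integer $r\ge1$ and consider the grid of mesh $1/\lceil r^{2/H}\rceil$. By Fernique's theorem for the $H/2$-H\"older norm, $B$ oscillates by at most $1/4$ on every cell, outside an event of probability $Ce^{-r^2/C}$. If in addition $\mathcal N\ge r$, round $\theta_0,\dots,\theta_r$ down to grid points $0=s_0\le\dots\le s_r$. Then $\sum_i\pm(B_{s_i}-B_{s_{i-1}})\ge r/2$ for some choice of signs.

For fixed points and signs, this sum has variance at most $2r^{(1-2H)\vee0}$. Indeed, for $H\ge1/2$ the covariances of the increments are nonnegative and add up to at most $1$. For $H<1/2$ the off-diagonal covariances are nonpositive and the sum of all covariances is nonnegative. Their absolute values therefore add up to at most $2\sum_i(s_i-s_{i-1})^{2H}\le2r^{1-2H}$. A union bound gives
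\[
P(\mathcal N\ge r)\le Ce^{-r^2/C}+(Cr^{2/H})^r\exp\bigl(-r^{1+(2H\wedge1)}/16\bigr).
\]
Thus $E[e^{p\mathcal N}]<\infty$ for every $p$.

By \eqref{ds}, the solution map between two times of one interval $[\theta_{i-1},\theta_i]$ has a displacement, derivatives and a reciprocal first derivative bounded by nonrandom constants. Put $J_t=\partial_{x_0}X_t$. The chain rule gives
\begin{equation}\label{flow}
\sup_t\bigl(|\partial_{x_0}^mX_t|+J_t^{-1}\bigr)\le C(m)^{\mathcal N+1}=O(1)\qquad(m\ge0).
\end{equation}

\emph{Step 2: Malliavin derivatives.} Let $\vartheta=\sigma b'-\sigma'b$. For $C^1$ paths, $\frac d{ds}\{J_s^{-1}\sigma(X_s)\}=-J_s^{-1}\vartheta(X_s)$. Variation of constants and an integration by parts give
\begin{equation}\label{DX}
D_hX_t=\sigma(X_t)\bar h(t)+J_t\int_0^tJ_s^{-1}\vartheta(X_s)\bar h(s)\,ds .
\end{equation}
This identity extends by continuity to continuous paths and directions.

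Let $\mathcal A$ be the algebra of processes generated by $J^{-1}$, by $\partial_{x_0}^mX$ $(m\ge0)$ and by $g(X)$ $(g\in C_b^\infty)$. It is closed under $\partial_{x_0}$. Differentiate \eqref{DX} in $x_0$ and iterate. For $A\in\mathcal A$, we find that $D_{h_1}\cdots D_{h_m}A_t$ is a finite sum of terms
\[
\int_\Delta\prod_{l=0}^dA^l_{s_l}\prod_{i=1}^m\bar h_i(s_{l(i)})\,ds_1\cdots ds_d,\qquad s_0=t,
\]
where $0\le d\le m$, $A^l\in\mathcal A$, and $\Delta\subset[0,t]^d$ is nonrandom. By \eqref{flow}, $A_t\in\DD^\infty$ and \eqref{tame} holds. The measure is a normalized finite sum of images of Lebesgue measure under the maps $(s_1,\dots,s_d)\mapsto(s_{l(i)})_i$. It depends measurably on $t$, so (i) follows.

By \eqref{DX}, $D_hg(X_t)=\cV g(X_t)\bar h(t)+\int_0^tA_{t,s}\bar h(s)ds$ with a tame family $(A_{t,s})$. Induction on $q$ gives (iii).

Finally, let $\omega=\sup_{t'\in[s,t]}|B_{t'}-B_s|=O(|t-s|^H)$. On $\{\omega\le1\}$, \eqref{ds} gives $|X_t-X_s|+|J_t/J_s-1|\le C(\omega+|t-s|)$. On $\{\omega>1\}$ we use \eqref{flow} and $1\le\omega$. Hence $X_t-X_s$ and $J_t-J_s$ are $O(|t-s|^H)$. Since $\|1_{[s,t]}\|_\cH=|t-s|^H$, (ii) follows from \eqref{DX}.
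\end{proof}

\subsection{Lemma related to the stochastic expansion}\label{sec:taylor}
\begin{proof}[Proof of Lemma \ref{lem:taylor}]
Write $x=X_{t_j}$, $\eta=\eta_j$ and $\varepsilon=n^{-H}$. The variable $\sup_{|v|\le1}|\eta(v)|$ has Gaussian tails, uniformly in $n$ and $j$. Iterating \eqref{ds} from $s=t_j$, and using $\partial_x^2\varphi(0,\cdot)=0$, we get
\begin{equation}\label{local}
X_{t_j+v/n}=\varphi(\varepsilon\eta(v),x)+\frac1n\,\partial_x\varphi(\varepsilon\eta(v),x)\int_0^v\tilde b(\varepsilon\eta(v'),x)\,dv'+\frac{v^2}{2n^2}(bb')(x)+O(n^{-2-H}).
\end{equation}

\emph{The form of the terms, and (i).} Expand \eqref{local} in $\varepsilon\eta$ by Taylor's formula. A term of degree $d$ in $\eta$ and degree $s$ in $1/n$ has the factor $n^{-dH-s}$. It is multiplied by $(-1)^s$ when $(v,\eta(\cdot))$ is replaced by $(-v,\eta(-\,\cdot))$. The same holds for the expansion of $\beta_i(X_{t_j+v/n})$.

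In $n^H(X_{t_{j+1}}-2X_{t_j}+X_{t_{j-1}})$, the factor of such a term is $n^{-rH+s(H-1)}$ with $r=d+s-1$. The terms $(d,s)=(0,0)$ and $(0,1)$ cancel. So the only term with $r=0$ is $\sigma(x)\xi_j$, and the terms with $r=1$ have degree $2-s$. In $n^{-2iH}\beta_i(X_{t_j+v/n})$, the factor has the same form with $r=d+s+2i$.

After taking the $2k$-th power, every term of $\Phi_j$ satisfies $r\equiv d+s$. The terms with $r=0$ add up to $a(x)\sP(\xi_j)$. A term with $r=1$ is either $\xi_j^{2k-1}$ times a polynomial of degree $2-s$, or has $d+s=1$. We discard the terms with $rH\ge2$ and those with $r,s\ge2$, since they are $O(n^{-2})$. The remaining terms have $s\le1$ or $(r,s)=(1,2)$.

Now express $\eta$ through even and odd legs. The reflection $\eta(\cdot)\mapsto\eta(-\,\cdot)$ fixes the even legs and changes the sign of the odd ones. Both $\mathsf F$ and the integral over $[-\frac12,\frac12]$ are symmetric under $v\mapsto-v$. Hence only monomials with $q_-\equiv s$ occur, and for these $q_+\equiv d+s\equiv r$. Even and odd legs at the same $j$ are orthogonal, so the expansion into multiple integrals preserves both parities. This proves \eqref{term} and (i).

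\emph{Proof of (ii): reduction to local parts.} By \eqref{psi}, $\bar h_j(t_j)=-\varepsilon\psi(0)+\varepsilon\psi(j)$. Define the \emph{local part} of $D_{h_{1,j}}\cdots D_{h_{q,j}}g(X_{t_j})$ to be
\[
\cV^qg(x)\prod_i(-\varepsilon\psi_i(0)),
\]
where $\psi_i$ belongs to the leg $h_i$. By Lemma \ref{lem:X}(iii), the difference between the two is bounded in $L^p$ by a sum of products. In each product, one distinguished leg contributes $\|\bar h_j\|_{L^1}+\varepsilon|\psi(j)|$, and each other leg contributes its uniform bound from Lemma \ref{lem:legs}(i).

The uniform bounds of all the legs, together with the prefactor in \eqref{term}, give at most $n^{-(r+q_+)H}\ep^{s+q_-}$. Here $r+q_+$ is even and positive, and $s+q_-$ is even. So this quantity is at most $n^{-2H}$, and at most $n^{-2H}\ep^2$ if there is an odd leg. Summation over $j$ replaces the bound $n^{-H}$ by $\ep$ if the distinguished leg is even, and the bound $\ep$ by $n^H$ if it is odd. In both cases the sum is $O(n^{-H}\ep)$. By \eqref{tau}, the differences contribute $O(\tau_n)$ to $n^{-1/2}\sum_j\Phi_j^\flat$.

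\emph{Evaluation of the local parts.} An odd leg has $\psi(0)=0$, so the local parts with $s=1$ vanish. If $(r,s)=(1,2)$, then $q_+\ge1$, and the local part with its prefactor is $O(n^{-2})$.

The terms with $s=0$ come from Taylor series in $\varepsilon$ of the form
\[
F\bigl((\varphi(\varepsilon\eta(v_i),x))_i\bigr)=\exp\Bigl(\varepsilon\sum_i\eta(v_i)\cV_i\Bigr)F\,\Big|_{(x,\dots,x)},
\]
where $F$ is $\mathsf F$ or one of the functions in \eqref{bias}, and $\cV_i$ acts on the $i$-th variable. The even leg $e_j^+(v)$ has $\psi(0)=v^{2H}$. The mean of a shifted Wick product is the product of the shifts. Taking local parts therefore amounts to replacing $\eta(v)$ by $\eta(v)-\frac12\varepsilon|v|^{2H}\cV$, with $\cV$ as an indeterminate, and then taking the Gaussian mean.

On a function restricted to the diagonal, $\cV$ acts as $\sum_l\cV_l$, and the $\cV_l$ commute. The resulting formal series of operators is
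\[
\exp\Bigl(\frac{\varepsilon^2}2\sum_{i,l}\bigl(E[\eta(v_i)\eta(v_l)]-|v_i|^{2H}\bigr)\cV_i\cV_l\Bigr)
=\exp\Bigl(-\frac{\varepsilon^2}4\sum_{i,l}|v_i-v_l|^{2H}\cV_i\cV_l\Bigr).
\]
For a single time point this is the identity. For the points $-1,0,1$ it is $e^{\varepsilon^2\cM}$. Since $\cM^i\mathsf F$ vanishes on the diagonal for $i<k$, the local parts with $s=0$ add up to the formal series
\[
\varepsilon^{-2k}(e^{\varepsilon^2\cM}\mathsf F)(x,x,x)-\sum_{i=0}^R\varepsilon^{2i}\beta_i(x)=\sum_{i>R}\varepsilon^{2i}\beta_i(x).
\]
Our truncation affects only the powers $\varepsilon^l$ with $lH\ge2$. The finite sum that we kept is thus $O(n^{-2(R+1)H}+n^{-2})$. As $2RH\ge1/2$, multiplication by $\sqrt n$ gives $O(\tau_n)$.
\end{proof}

\subsection{Lemma related to limits of functionals}\label{sec:limits}
\begin{proof}[Proof of Lemma \ref{lem:cum}]
\emph{Boundary terms and Riemann sums.} For $g\in C_b^\infty(\R)$, \eqref{ds} gives
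\begin{equation}\label{first}
g(X_t)-g(X_s)=\cV g(X_s)(B_t-B_s)+(bg')(X_s)(t-s)+O(|t-s|^{2H}).
\end{equation}
For tame $\Psi$, duality gives $|E[\Psi B(h)]|\le C\|\bar h\|_\infty$. If $|t-s|\le1/n$, the Cameron--Martin path of $1_{[s,t]}$ is bounded by $C(n^{-2H}\vee n^{-1})=Cn^{-H}\ep$. Hence $E[\Psi(a_t-a_s)]=O(n^{-H}\ep)$, while $a_t-a_s=O(n^{-H})$. By \eqref{tau}, this proves the claim on $N_n^\partial$.

Integrating \eqref{first} over the cells centered at the $t_j$, we get
\[
\int_0^1g(X_t)dt-\frac1n\sum_jg(X_{t_j})-\frac{g(X_0)+g(X_1)}{2n}
=n^{-1-H}\sum_j\cV g(X_{t_j})\int_0^{1/2}B(e_j^+(v))\,dv+O(n^{-2H}).
\]
The right side is $O(n^{-H})$. Its expectation against a tame $\Psi$ is $O(n^{-2H})$, by duality and Lemma \ref{lem:legs}(i). Thus
\begin{equation}\label{riemann}
\frac1n\sum_jg(X_{t_j})\approx\int_0^1g(X_t)\,dt-\frac{g(X_0)+g(X_1)}{2n}.
\end{equation}

\emph{Cumulants.} Let $r\ge2$ and $d=\max_{\alpha,\alpha'}|j_\alpha-j_{\alpha'}|$. The cumulant $\kappa_r$ is a finite linear combination of products $\prod\widehat\rho(j_\alpha-j_{\alpha'})$ over the edges of connected multigraphs on $[r]$ with even degrees. Such a graph has an edge with $|j_\alpha-j_{\alpha'}|\ge d/r$. It stays connected when this edge is removed, because a graph with even degrees has no bridge. Use $|\widehat\rho(l)|\le C\ab l^{-2}$ on this edge, and sum along a spanning tree of the rest. This gives
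\begin{equation}\label{summable}
\sum_{j_2,\dots,j_r\in\Z}\ab d^2\,|\kappa_r(j_1,\dots,j_r)|<\infty .
\end{equation}

The polynomial $x_1\cdots x_r-r^{-1}\sum_\alpha x_\alpha^r$ vanishes on the diagonal together with its gradient. On bounded sets it is therefore at most $C\max|x_\alpha-x_{\alpha'}|^2$ in absolute value. By Lemma \ref{lem:X}(ii), \eqref{summable} and the symmetry of $\kappa_r$,
\[
n^{\frac r2-1}K_{r,n}=\frac1n\sum_jC_{r,n}(j)\,a_{t_j}^r+O(n^{-2H}),\qquad
C_{r,n}(j)=\sum_{j_2,\dots,j_r\in[n-1]}\kappa_r(j,j_2,\dots,j_r).
\]
By \eqref{summable} again, $\sum_j|C_r-C_{r,n}(j)|\le C$. For $r\ge3$ we have $n^{-r/2}=O(\tau_n)$, so \eqref{riemann} proves the claim.

For $r=2$, we have $C_2-C_{2,n}(j)=\gamma_j+\gamma_{n-j}$ with $\gamma_j=\sum_{l\ge j}\kappa_2(0,l)$. These numbers satisfy $\sum_{j\ge1}j\gamma_j<\infty$ and $\sum_{j\ge1}\gamma_j=(C_2'-C_2)/2$. Therefore
\[
\frac1n\sum_j(\gamma_j+\gamma_{n-j})\,a_{t_j}^2=\frac{C_2'-C_2}{2n}(a_0^2+a_1^2)+O(n^{-1-H}).
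\]
Together with \eqref{riemann} for $g=a^2$, this gives the claim on $K_{2,n}$.
\end{proof}

\end{document}
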